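\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[a4paper,total={6in,9in}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\ii}{\mathrm i}
\newcommand{\pw}{\mathbf e}
\newcommand{\calR}{\mathcal R}
\newcommand{\calE}{\mathcal E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\db}{\,\bar{\mathrm d}}
\newcommand{\agl}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\lso}{\lesssim_\omega}

\title[Determining a random Schr\"odinger operator]{Determining a random Schr\"odinger operator: overlapping supports and very rough potentials}
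\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Schr\"odinger equation in $\R^3$ with an unknown source and an unknown potential, given by independent microlocally isotropic Gaussian fields of orders $-m_f\le0$ and $-m_q<0$. We prove that one realization of the passive far-field data determines the rough strength of the source whenever $m_f<m_q+4$, with no condition on the supports. This bound is sharp for the recovery formula: for $m_f\ge m_q+4$ the data contain a new leading term, which we compute. One realization of the backscattering data determines the rough strength of the potential for every $m_q>0$, provided the passive data are subtracted when $m_f\le m_q$. For $m_q\le1$ the operator is renormalized, and we construct its scattering solutions. The proofs rest on a moment bound for the Born terms of all orders.

\medskip
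\noindent{\bf Keywords:} inverse scattering, random source and potential, single realization, Wick expansion, renormalization

\noindent{\bf 2020 Mathematics Subject Classification:} 35R30, 35J10, 35R60, 60H25, 81U40
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical formulations}

The subject of this paper is the scattering problem
\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
&\big(-\Delta-k^2+q(x,\omega)\big)u=f(x,\omega),\quad x\in\R^3,\\
&u=\alpha e^{\ii kd\cdot x}+u^{sc},\\
&\lim_{|x|\to\infty}|x|\,(\partial_{|x|}u^{sc}-\ii ku^{sc})=0.
\end{aligned}\right.
\end{equation}
Here $k>0$ is the wave number, $d\in\Sp$ is the incident direction, $\alpha\in\{0,1\}$, and $\omega$ is a sample from a complete probability space $(\Omega,\mathcal F,\mathbb P)$.

Throughout, the source $f$ and the potential $q$ are independent, real-valued, microlocally isotropic Gaussian random (\emph{m.i.g.r.}) distributions in bounded domains $D_f$ and $D_q$; see Definition \ref{def:migr}. Their covariance operators have principal symbols $\mu_f(x)|\xi|^{-m_f}$ and $\mu_q(x)|\xi|^{-m_q}$, and we always assume
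\begin{equation}\label{eq:range}
m_f\ge0,\qquad m_q>0.
\end{equation}
The numbers $-m_f,-m_q$ are the \emph{rough orders}, and the functions $\mu_f,\mu_q$ are the \emph{rough strengths}. White noise has rough order $0$.

Since $q$ may be a very rough distribution, we solve \eqref{eq:sys} by regularization. Fix a real $\rho\in C_c^\infty(\{|x|<1\})$ with integral $1$. For dyadic $\Lambda=1,2,4,\dots$ let $\rho_\Lambda=\Lambda^3\rho(\Lambda\,\cdot)$ and
\begin{equation}\label{eq:V}
q_\Lambda=\rho_\Lambda*(q-\E q),\qquad V_\Lambda=q_\Lambda+b_\Lambda,\qquad
b_\Lambda=\begin{cases}\E q,&m_q>1,\\ \E q+c[q_\Lambda],&0<m_q\le1,\end{cases}
\end{equation}
where
\[
c[Q](x):=\int\frac{\E\big(Q(x)Q(y)\big)}{4\pi|x-y|}\dif y .
\]
The deterministic function $c[q_\Lambda]$ is the second-order counterterm familiar from the Anderson Hamiltonian. We show in Section \ref{sec:wp} that, almost surely and for all large $k$, the solutions with $V_\Lambda$ in place of $q$ converge as $\Lambda\to\infty$. The limit is what we call the solution of \eqref{eq:sys}. For $m_f,m_q>2$ it is the usual solution of the Lippmann--Schwinger equation.

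The far-field pattern is defined by $u^{sc}(x)=|x|^{-1}e^{\ii k|x|}u^\infty+O(|x|^{-2})$. With $\hat x=x/|x|$, we denote it by $u^\infty(\hat x,k)$ if $\alpha=0$ (passive data) and by $u^\infty(\hat x,k,d)$ if $\alpha=1$ (active data). The inverse problem is to find $\mu_f$ and $\mu_q$ from $u^\infty(\hat x,k)$ and $u^\infty(\hat x,k,-\hat x)$, measured for one fixed $\omega$.

\subsection{Statement of the main results}

Our Fourier transform is $\widehat\varphi(\xi)=\int e^{-\ii x\cdot\xi}\varphi(x)\dif x$. The symbol $O_\omega$ indicates a constant that may depend on $\omega$ and is finite almost surely (a.s.). Each statement below holds on a single event of probability one, uniformly for $\hat x\in\Sp$ and for $\tau$ in bounded subsets of $[0,\infty)$, as $K\to\infty$.

\begin{thm}\label{thm:source}
Suppose that $m_f<m_q+4$, and let
\[
0<\nu<\min\Big\{\frac13,\ \frac{m_q}3,\ \frac{m_q+4-m_f}2\Big\}.
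\]
Then, for any position of $D_f$ and $D_q$,
\begin{equation}\label{eq:recf}
\frac{16\pi^2}{K}\int_K^{2K}k^{m_f}\,\overline{u^\infty(\hat x,k)}\,u^\infty(\hat x,k+\tau)\dif k=\widehat\mu_f(\tau\hat x)+O_\omega(K^{-\nu}).
\end{equation}
In particular, one realization of the passive data determines $\mu_f$ a.s., without knowledge of $q$. If $\overline{D_f}\cap\overline{D_q}=\emptyset$, then \eqref{eq:recf} holds for all orders in \eqref{eq:range} and all $0<\nu<\frac13\min\{1,m_q\}$.
\end{thm}

The next result describes the remaining range. There the samples of $f$ are square integrable functions.

\begin{thm}\label{thm:sharp}
Suppose that $m_f\ge m_q+4$. Then
\begin{equation}\label{eq:sharp}
\lim_{K\to\infty}\frac{16\pi^2}{K}\int_K^{2K}k^{m_q+4}\,\overline{u^\infty(\hat x,k)}\,u^\infty(\hat x,k+\tau)\dif k
=\widehat{\mu_qf^2}(\tau\hat x)+\mathbf 1_{\{m_f=m_q+4\}}\,\widehat\mu_f(\tau\hat x).
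\end{equation}
If $\mu_f\mu_q\not\equiv0$, then a.s.\ the left-hand side of \eqref{eq:recf} with $\tau=0$ does not converge to $\widehat\mu_f(0)$.
\end{thm}

The potential is recovered from backscattering.

\begin{thm}\label{thm:pot}
Let $0<\nu<\frac13\min\{1,m_q\}$ and $U(\hat x,k)=u^\infty(\hat x,k,-\hat x)-u^\infty(\hat x,k)$. For all orders in \eqref{eq:range} and any position of $D_f$ and $D_q$,
\begin{equation}\label{eq:recq}
\frac{16\pi^2}{K}\int_K^{2K}(2k)^{m_q}\,\overline{U(\hat x,k)}\,U(\hat x,k+\tfrac\tau2)\dif k=\widehat\mu_q(\tau\hat x)+O_\omega(K^{-\nu}).
\end{equation}
If $m_q<m_f$ and also $\nu<(m_f-m_q)/2$, then \eqref{eq:recq} holds with $U(\hat x,k)=u^\infty(\hat x,k,-\hat x)$, so that the backscattering data alone determine $\mu_q$ a.s.
\end{thm}

\begin{rem}
The case $f=0$ is allowed. Thus Theorem \ref{thm:pot} also solves the source-free backscattering problem for every $m_q>0$. The weight in \eqref{eq:recq} is $(2k)^{m_q}$ because backscattering probes $\widehat q$ at the frequency $2k\hat x$.
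\end{rem}

\subsection{Discussion and relation to earlier results}

The recovery of a rough strength from one realization goes back to Lassas, P\"aiv\"arinta and Saksman \cite{LPS}, who used near-field data in the plane. Caro, Helin and Lassas \cite{CHL} solved the source-free backscattering problem in $\R^3$ for $m_q=3$; their theory of the direct problem requires $m_q>2$. Wang, Xu and Zhao \cite{WXZ} recently proved a probabilistic stability estimate for $14/5<m_q<4$. Rougher potentials have been treated for polyharmonic operators \cite{LLWY}, whose resolvents decay faster in $k$. A survey is given in \cite{Ma}.

The closest work is that of Li, Liu and Ma \cite{LLM}, from which we take the problem and the form of the recovery formulae. They recover $\mu_f$ under the hypotheses
\begin{equation}\label{eq:LLM}
2<m_f<4,\qquad m_f<5m_q-11,\qquad \text{$D_f$ and $D_q$ have separated convex hulls},
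\end{equation}
and they recover $\mu_q$ if moreover $m_q<m_f$. These conditions force $m_q>13/5$. Liu and Ma \cite{LM} removed the geometric condition for $2<m_f<3$, at the price of a deterministic potential of class $C^5$. Deterministic potentials are also considered in \cite{LLM19}, with a white noise source, and in \cite{LL}, for the fractional Helmholtz equation with separated supports.

Theorems \ref{thm:source} and \ref{thm:pot} cover the whole range \eqref{eq:LLM}. They remove the geometric condition while keeping the potential random, lower the threshold for $m_q$ from $13/5$ to $0$, and replace the constraints on $m_f$ by $0\le m_f<m_q+4$. They also give a rate that is uniform over all directions. We know of no earlier recovery result for the Schr\"odinger operator in $\R^3$ with $m_q\le2$, even for $f=0$.

In \cite{CHL,LLM,WXZ} the Born terms beyond the second are bounded through operator norms, which causes the restrictions on $m_q$. We instead bound the mean and variance of every Born term by a Wick expansion. Such expansions are classical in kinetic theory \cite{EY}, and our power counting uses ideas of Weinberg \cite{Wei} and Hepp \cite{Hepp}. Renormalized Anderson operators are constructed in \cite{AC,Lab,MZ,FMM}. Renormalized Born terms are analysed in \cite{GR,DS} for the four-dimensional model, and Deng and Shen \cite{DS} use their truncated sum as a parametrix, as we do. What is needed here is an estimate at large real $k$ that retains the decay in the momentum transfer (Theorem \ref{thm:key}). We also need a way to remove the regularization at fixed $k$, and this is done by passing through a larger auxiliary wave number (Lemma \ref{lem:comp}).

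We make no claim for a white noise potential, $m_q=0$, where the gain in Theorem \ref{thm:key} disappears. Also, Theorem \ref{thm:sharp} concerns the formula \eqref{eq:recf}; it does not assert that $\mu_f$ is undetermined.

Section \ref{sec:direct} states the key estimate and derives from it the well-posedness of the direct problem. Section \ref{sec:born} proves the estimate and obtains the high-frequency asymptotics of the data. The source is recovered in Section \ref{sec:source} and the potential in Section \ref{sec:pot}.

\section{Analysis of the direct problem}\label{sec:direct}

\subsection{Notation and auxiliary results}

We write $\agl\xi=(1+|\xi|^2)^{1/2}$, $\pw_\xi(x)=e^{\ii x\cdot\xi}$ and $\db\xi=(2\pi)^{-3}\dif\xi$. The pairing $\agl{\cdot,\cdot}$ is bilinear. For an operator $T$ we put $T(\xi,\eta)=\agl{T\pw_\eta,\pw_{-\xi}}$, so that $\widehat{T\varphi}(\xi)=\int T(\xi,\eta)\widehat\varphi(\eta)\db\eta$. Constants in $\lesssim$ are deterministic, while those in $\lso$ are a.s.\ finite. Neither depends on $k$, $K$ or $\Lambda$. The letter $N$ stands for an arbitrarily large exponent, and $\epsilon$ for an arbitrarily small positive one.

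Let $B_r=\{|x|<r\}$. Fix $R$ with $\overline{D_f}\cup\overline{D_q}\subset B_{R-1}$, put $B=B_{R+3}$, and fix a real $\chi\in C_c^\infty(B_{R+2})$ with $\chi=1$ on $B_{R+1}$. Functions in $L^2(B)$ are extended by zero.

We use the following standard facts; see \cite[Chapter 8]{CK} and \cite[Chapter 3]{DZ}. Let $V\in C_c^\infty(B_R)$ be real, let $k>0$, and let $F\in H^{-2}(\R^3)$ be supported in $\overline B$. Then $(-\Delta+V-k^2)u=F$ has a unique outgoing solution $u=\calR(V,k)F\in L^2_{loc}$. Its restriction to $B$ is the unique solution in $L^2(B)$ of $u+\calR(0,k)Vu=\calR(0,k)F$. The operator $\calR(V,k)$ is bounded and symmetric on $L^2(B)$ for the bilinear pairing, and
\[
\calR(V,k)-\calR(V',k)=-\calR(V,k)(V-V')\calR(V',k).
\]

As in \cite{Vai}, we truncate the Green function. Fix $\vartheta\in C_c^\infty([0,\infty))$ with $\vartheta=1$ on $[0,2R+6]$. For $k\ge0$ let $G_k$ be the convolution with $\vartheta(|x|)e^{\ii k|x|}/(4\pi|x|)$, and let $g_k$ be its Fourier multiplier. For $k>0$ and $F$ as above, $G_kF=\calR(0,k)F$ on $B$. For $k\ge1$ set
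\[
w(\xi)=(k+|\xi|)\big(1+\big||\xi|-k\big|\big),\qquad w_*(\xi)=w(\xi)\agl{\xi/k}.
\]

\begin{lem}\label{lem:g}
For $k\ge1$ we have $|g_k|+|\partial_kg_k|\lesssim w^{-1}$, and
\[
g_k(\xi)=(|\xi|^2-k^2)^{-1}+O\big((k+|\xi|)^{-N}\big)\qquad\text{if }|\xi|\le k/2\text{ or }|\xi|\ge2k .
\]
Moreover $|g_0(\xi)|\lesssim\agl\xi^{-2}$, and $g_0(\xi)=|\xi|^{-2}+O(|\xi|^{-N})$ for $|\xi|\ge1$. If $\vartheta$ is replaced by a function in $C_c^\infty((0,\infty))$, then still $|g_k|\lesssim w^{-1}$, and $g_k(\xi)=O(k^{-N})$ for $|\xi|\le k/2$.
\end{lem}

\begin{proof}
Let $\Psi(t)=\int_0^\infty\vartheta(s)e^{\ii ts}\dif s$. In polar coordinates,
\[
g_k(\xi)=\frac{\Psi(k+|\xi|)-\Psi(k-|\xi|)}{2\ii|\xi|}.
\]
The function $\Psi$ is smooth. By integration by parts, $\Psi(t)-\ii/t$ and its derivatives are $O(|t|^{-N})$ for $|t|\ge1/2$. If $\vartheta$ vanishes near $0$, then $\Psi$ itself is a Schwartz function. The claims follow directly for $|\xi|\ge k/2$, and by the mean value theorem for $|\xi|\le k/2$. Finally, $g_0$ is bounded since its kernel is integrable.
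\end{proof}

The weight $w$ satisfies
\begin{equation}\label{eq:w}
w(\xi+a)\le(1+|a|)^2w(\xi),\qquad w(\xi)^{-1}\lesssim k^{-1}\agl{\xi/k}^{-2},\qquad\|w^{-1}\|_{L^2}\lesssim1 .
\end{equation}
Given $m>0$ and $0<\delta<\frac23\min\{1,m\}$, put $r=2/\delta$ and $r'=r/(r-1)$. Then $r>3/m$ and $1<r'<3/2$. In polar coordinates, the regions $|\xi|\le2k$ and $|\xi|\ge2k$ contribute $O(k^{2-r'})$ and $O(k^{3-2r'})$ to $\int w_*^{-r'}$. Hence
\begin{equation}\label{eq:holder}
\|\agl\cdot^{-m}\|_{L^r}\lesssim1,\qquad\|w_*^{-1}\|_{L^{r'}}\lesssim k^{2/r'-1}=k^{1-\delta}.
\end{equation}

\subsection{The random model}

We use the model of \cite{CHL,LLM}, with real-valued fields as in \cite{CHL}.

\begin{defn}\label{def:migr}
A real generalized Gaussian field $h$ is m.i.g.r.\ in a bounded domain $D$, with rough order $-m$ and rough strength $\mu$, if
\begin{enumerate}
\item $h$ is a.s.\ supported in $D$, and $\E h\in C_c^\infty(D)$;
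\item the covariance operator of $h$ is pseudodifferential, with symbol $c_h\in S^{-m}_{1,0}$;
\item $0\le\mu\in C_c^\infty(D)$, and $c_h(x,\xi)-\mu(x)|\xi|^{-m}$ is a symbol of order $-m-1$ on $|\xi|\ge1$.
\end{enumerate}
\end{defn}

Write $h^\circ=h-\E h$. The symbol $c_h$ vanishes for $x\notin\overline D$, and
\[
\E\big(\overline{\widehat{h^\circ}(a)}\,\widehat{h^\circ}(a')\big)=\int e^{-\ii(a'-a)\cdot x}c_h(x,a)\dif x .
\]
Integration by parts gives
\begin{align}
\big|\E\big(\overline{\widehat{h^\circ}(a)}\,\widehat{h^\circ}(a')\big)\big|&\lesssim\agl a^{-m}\agl{a-a'}^{-N},\label{eq:cov}\\
\E\big(\overline{\widehat{h^\circ}(a)}\,\widehat{h^\circ}(a')\big)&=|a|^{-m}\widehat\mu(a'-a)+O\big(|a|^{-m-1}\agl{a-a'}^{-N}\big),\quad|a|\ge1.\label{eq:cov2}
\end{align}
Since $\widehat{\E h}$ is a Schwartz function, \eqref{eq:cov} also holds for $h$. By Schur's test, if the random function $\Theta$ is independent of $h$, then
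\begin{equation}\label{eq:schur}
\E\Big|\int\Theta(\eta)\widehat h(\eta)\dif\eta\Big|^2\lesssim\int\agl\eta^{-m}\,\E|\Theta(\eta)|^2\dif\eta .
\end{equation}
Also $h\in H^s$ a.s.\ for $s<(m-3)/2$. In particular $f,q\in H^{-2}$ a.s., and $f\in H^{1/2}$ a.s.\ if $m_f>4$. The functions $\widehat f,\widehat q$ and their gradients a.s.\ grow at most polynomially.

We recall Gaussian hypercontractivity \cite[Theorem 5.10]{Jan}. If $X$ is a polynomial of degree at most $j$ in a Gaussian family, or an $L^2$ limit of such polynomials, then $\E|X|^n\le C_{j,n}(\E|X|^2)^{n/2}$ for all $n\ge2$. Minkowski's inequality, applied to the coordinates, extends this to $X$ with values in a separable Hilbert space. Therefore only the case $n=2$ has to be checked in our applications of the next lemma.

\begin{lem}\label{lem:net}
For dyadic $\Lambda$, let $X_\Lambda\ge0$ be a random function on a set $\mathcal P_\Lambda\subset\R^l$ of diameter $O(\Lambda^C)$, with Lipschitz constant $O_\omega(\Lambda^C)$. Suppose that $\sup_t\E X_\Lambda(t)^n\le C_na_\Lambda^n$ for every $n$, where $a_\Lambda\gtrsim\Lambda^{-C}$. Then a.s., for every $\epsilon>0$, $\sup_tX_\Lambda(t)\lso\Lambda^\epsilon a_\Lambda$.
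\end{lem}

\begin{proof}
Choose a $\Lambda^{-2C}$-net in $\mathcal P_\Lambda$ with $O(\Lambda^{3Cl})$ points. The probability that $X_\Lambda>\Lambda^\epsilon a_\Lambda$ somewhere on the net is $O(\Lambda^{3Cl-n\epsilon})$, which is summable for large $n$. The Borel--Cantelli lemma and the Lipschitz bound give the claim.
\end{proof}

\subsection{Well-posedness}\label{sec:wp}

Let $Q=\varrho*q^\circ$ with a real $\varrho\in C_c^\infty(B_1)$, and let $b\in C_c^\infty(B_R)$ be real and deterministic. Put
\[
\Gamma(a,a')=\E\big(\widehat Q(a)\widehat Q(a')\big),\qquad\beta=b-c[Q].
\]
We call $(Q,b)$ \emph{admissible of order} $m>0$, with constants $C_N$, if for every $N$
\begin{equation}\label{eq:adm}
|\Gamma(a,a')|\le C_N\agl a^{-m}\agl{a+a'}^{-N},\qquad|\widehat\beta(a)|\le C_N\agl a^{-N}.
\end{equation}
Since $c[Q]=\E(Q\,G_0Q)$, we have
\begin{equation}\label{eq:chat}
\widehat{c[Q]}(a)=\int\Gamma(a-\zeta,\zeta)\,g_0(\zeta)\db\zeta .
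\end{equation}
If $m>1$, the first bound in \eqref{eq:adm} therefore implies $|\widehat{c[Q]}(a)|\lesssim\agl a^{-N}$. Together with \eqref{eq:cov}, this shows that in both cases of \eqref{eq:V} the pair $(q_\Lambda,b_\Lambda)$ is admissible of order $m_q$, uniformly in $\Lambda$.

Give $Q$ the weight $1$ and $b$ the weight $2$. For $j\ge1$ define
\[
T_j=\sum(-1)^{n-1}W_1G_kW_2\cdots G_kW_n,\qquad S_j=-G_kT_jG_k,
\]
where the sum runs over all words $W_1\cdots W_n$ of total weight $j$ in the letters $Q,b$. With $S_0=G_k$ and $S_{-1}=0$,
\begin{equation}\label{eq:rec}
S_j=-G_k(QS_{j-1}+bS_{j-2}),\qquad j\ge1 .
\end{equation}
The following estimate is the core of the paper. Its proof, which uses nothing from the rest of this subsection, is given in Section \ref{sec:born}.

\begin{thm}\label{thm:key}
Let $(Q,b)$ be admissible of order $m$, and let $0<\delta<\frac23\min\{1,m\}$. For $j\ge1$, $k\ge1$ and $\xi,\eta\in\R^3$,
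\begin{align}
|\E T_j(\xi,\eta)|&\lesssim k^{-\delta j/2}(k+|\eta|)\agl{\xi-\eta}^{-N},\label{eq:mean}\\
\E|T_j(\xi,\eta)-\E T_j(\xi,\eta)|^2&\lesssim k^{-\delta(j-1)}\agl{\xi-\eta}^{-m}.\label{eq:var}
\end{align}
The constants depend on $(Q,b)$ only through the constants in \eqref{eq:adm}.
\end{thm}

By Lemma \ref{lem:g}, \eqref{eq:w} and $k+|\eta|\le w(\eta)$, Theorem \ref{thm:key} bounds the Hilbert--Schmidt norm of $S_j$ on $L^2(\R^3)$. Using \eqref{eq:schur} and $m_f\ge0$ as well, we obtain for $j\ge1$
\begin{equation}\label{eq:HS}
\E\|S_j\|_{HS}^2+\E\|S_jf\|_{L^2}^2\lesssim\iint\frac{\E|T_j(\xi,\eta)|^2}{w(\xi)^2w(\eta)^2}\dif\xi\dif\eta\lesssim k^{-\delta(j-1)} .
\end{equation}
To treat the source and the incident wave together, we set
\[
\tn S=\|S\|_{L^2(B)\to L^2(B)}+\|Sf\|_{L^2(B)} .
\]
Let $S_{j,\Lambda}(k)$ denote $S_j$ for the pair $(q_\Lambda,b_\Lambda)$, and let $\calR_\Lambda(k)=\calR(V_\Lambda,k)$.

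\begin{thm}\label{thm:wp}
Almost surely there is $k_0<\infty$ such that $\calR_\Lambda(k)$ converges in $\tn\cdot$ to a limit $\calR(k)$, locally uniformly for $k\ge k_0$. For every $M\ge1$ there are integers $A\ge2$ and $J$ such that a.s., for all large dyadic $K$,
\begin{equation}\label{eq:exp}
\sup_{K\le k\le2K}\tn{\calR(k)-{\textstyle\sum_{j=0}^J}S_{j,K^A}(k)}\lso K^{-M}.
\end{equation}
\end{thm}

The proof uses a deterministic comparison between two wave numbers.

\begin{lem}\label{lem:comp}
Let $V,V'\in C_c^\infty(B_R)$ be real, let $1\le k\le2\kappa$, and put $\mathcal D(k)=\calR(V,k)-\calR(V',k)$. Then
\[
\tn{\mathcal D(k)}\lesssim\kappa^4\,\tn{\mathcal D(\kappa)}\,\big(1+\tn{\calR(V,k)}\big)\big(1+\tn{\calR(V',k)}\big).
\]
\end{lem}

\begin{proof}
Let $\varphi$ be a unit vector in $L^2(B)$, and let $F$ be either another such vector or $f$. Put $u=\calR(V,k)\varphi$ and $u'=\calR(V',k)F$. Compactly supported functions are outgoing, so $\chi u=\calR(V,\kappa)\widetilde\varphi$ and $\chi u'=\calR(V',\kappa)\widetilde F$, where
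\[
\widetilde\varphi=\chi\varphi+(k^2-\kappa^2)\chi u-[\Delta,\chi]u,\qquad
\widetilde F=\chi F+(k^2-\kappa^2)\chi u'-[\Delta,\chi]u' .
\]
By the resolvent identity and symmetry, first at $k$ and then at $\kappa$,
\[
\agl{\mathcal D(k)F,\varphi}=-\agl{(V-V')\chi u',\chi u}=\agl{\mathcal D(\kappa)\widetilde F,\widetilde\varphi}.
\]
On the shell $R<|x|<R+3$, which contains the support of $\nabla\chi$, the potentials and $f$ vanish. Interior elliptic regularity there gives
\[
\|\widetilde\varphi\|_{L^2}\lesssim\kappa^2(1+\|u\|_{L^2(B)}),\qquad\|\widetilde F-\chi F\|_{L^2}\lesssim\kappa^2(1+\|u'\|_{L^2(B)}).
\]
Since $\chi f=f$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Fix $0<\delta<\frac23\min\{1,m_q\}$. Fix $\gamma\in(0,1)$ such that $m_q-2\gamma>0$, and such that $m_q-2\gamma>1$ if $m_q>1$. Choose integers $A,J$ with $A\gamma\ge M+7$ and $\delta(J-2)/2\ge5A+2$. Write $\kappa=\Lambda^{1/A}$.

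\smallskip\noindent
\textbf{Step 1}: Wave numbers $k\in[\kappa/2,2\kappa]$.

Since $q\in H^{-2}$ a.s.\ and $\E q_\Lambda(x)^2\lesssim\Lambda^3$, we have
\[
\|q_\Lambda\|_{L^\infty}+\|b_\Lambda\|_{L^\infty}\lso\Lambda^4 .
\]
By Lemma \ref{lem:g}, $G_k$ and $\partial_kG_k$ map $H^{-2}$ to $L^2$ with norm $O(k)$. Hence $\tn{S_0}\lso\kappa$, and each $S_{j,\Lambda}(k)$ is bounded and Lipschitz in $k$ for $\tn\cdot$, with constants $O_\omega(\Lambda^C)$. By \eqref{eq:HS} and Lemma \ref{lem:net}, uniformly in $k\in[\kappa/2,2\kappa]$,
\[
\tn{S_{j,\Lambda}(k)}\lso\kappa^{1-\delta(j-1)/2},\qquad1\le j\le J .
\]
Put $\Pi=\sum_{j=0}^JS_{j,\Lambda}(k)$ and $Y=V_\Lambda S_{J,\Lambda}(k)+b_\Lambda S_{J-1,\Lambda}(k)$. Then $\tn\Pi\lso\kappa$ and $\tn Y\lso\Lambda^{-1}\kappa^{-1}$. Summing \eqref{eq:rec} gives $(I+G_kV_\Lambda)\Pi=G_k(I+Y)$. Hence $\Pi=\calR_\Lambda(k)(I+Y)$ on $B$, both on $L^2(B)$ and on $f$. For large $\Lambda$ we have $\|Y\|\le1/2$, so $\|\calR_\Lambda(k)\|\le2\|\Pi\|$. It follows that
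\begin{equation}\label{eq:step1}
\tn{\calR_\Lambda(k)-\Pi}\lso\Lambda^{-1},\qquad\tn{\calR_\Lambda(k)}\lso\kappa .
\end{equation}

\smallskip\noindent
\textbf{Step 2}: Comparison of $\Lambda$ and $2\Lambda$ at the wave number $\kappa$.

For $0\le t\le\Lambda^\gamma$ let $Q^t=q_\Lambda+t(q_{2\Lambda}-q_\Lambda)$, and define $b^t$ from $Q^t$ as in \eqref{eq:V}. The field $Q^t$ is obtained from $q^\circ$ by a Fourier multiplier of modulus
\[
\lesssim1+t\min\{1,|\xi|/\Lambda\}\lesssim\agl\xi^\gamma .
\]
So $(Q^t,b^t)$ is admissible of order $m_q-2\gamma$, uniformly in $t$ and $\Lambda$. Let $S_j^t$ be its Born terms at the wave number $\kappa$.

Since $b^t$ is at most quadratic in $t$, the map $t\mapsto(S_j^t,S_j^tf)$ is a polynomial of degree at most $j$ with values in $L^2(\Omega;HS\oplus L^2)$. By \eqref{eq:HS} it is uniformly bounded on $[0,\Lambda^\gamma]$. Lagrange interpolation at $j+1$ equally spaced points shows that the coefficient of $t^i$ is $O(\Lambda^{-\gamma i})$. Comparing $t=1$ with $t=0$, we get
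\[
\E\tn{S_{j,2\Lambda}(\kappa)-S_{j,\Lambda}(\kappa)}^2\lesssim\Lambda^{-2\gamma}.
\]
Note that $\sum_\Lambda\kappa^{-2}<\infty$, and that Step 1 applies at $k=\kappa$ to both $\Lambda$ and $2\Lambda$. The Borel--Cantelli lemma and \eqref{eq:step1} therefore yield
\begin{equation}\label{eq:step2}
\tn{\calR_{2\Lambda}(\kappa)-\calR_\Lambda(\kappa)}\lso\kappa\Lambda^{-\gamma}.
\end{equation}

\smallskip\noindent
\textbf{Step 3}: Removal of the regularization.

Let $K$ be dyadic, $K\le k\le2K$ and $\Lambda\ge K^A$. Put $n_\Lambda=1+\tn{\calR_\Lambda(k)}$. Since $k\le2\kappa$, Lemma \ref{lem:comp} and \eqref{eq:step2} give
\begin{equation}\label{eq:step3}
\tn{\calR_{2\Lambda}(k)-\calR_\Lambda(k)}\lso\Lambda^{5/A-\gamma}\,n_\Lambda n_{2\Lambda}.
\end{equation}
In particular $|n_{2\Lambda}^{-1}-n_\Lambda^{-1}|\lso\Lambda^{5/A-\gamma}$. The sum of the right-hand side over dyadic $\Lambda\ge K^A$ is $O(K^{5-A\gamma})$, while $n_{K^A}\lso K$ by \eqref{eq:step1}. Hence, for large $K$, $n_\Lambda\le2n_{K^A}$ for all $\Lambda\ge K^A$. Now \eqref{eq:step3} is summable, uniformly in $k\in[K,2K]$, and the sum is $O_\omega(K^{7-A\gamma})$. This proves convergence. Combined with \eqref{eq:step1}, it also proves \eqref{eq:exp}.
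\end{proof}

We now pass to the wave fields. For $|p|=k$ let $\phi_p=(-\Delta-k^2)(\chi\pw_p)$. Then $\|\phi_p\|_{L^2}\lesssim k$ and $G_k\phi_p=\chi\pw_p$ on $B$. By the resolvent identity, the scattered field for the potential $V_\Lambda$ is
\[
u^{sc}_\Lambda=\calR_\Lambda(k)f+\alpha\big(\calR_\Lambda(k)-G_k\big)\phi_{kd}\qquad\text{on }B .
\]
It satisfies $(1-\chi)u_\Lambda^{sc}=\calR(0,k)[\Delta,\chi]u_\Lambda^{sc}$ on $\R^3$, and its far-field pattern is given by
\[
4\pi u_\Lambda^\infty=\agl{(-\Delta-k^2)u_\Lambda^{sc},\pw_{-k\hat x}}=\agl{u_\Lambda^{sc},\phi_{-k\hat x}} .
\]
So for $k\ge k_0$ the fields $u^{sc}_\Lambda$ converge in $L^2_{loc}(\R^3)$ to an outgoing field, and
\begin{equation}\label{eq:far}
\begin{aligned}
4\pi u^\infty(\hat x,k)&=\agl{\calR(k)f,\phi_{-k\hat x}},\\
4\pi\big(u^\infty(\hat x,k,d)-u^\infty(\hat x,k)\big)&=\agl{(\calR(k)-G_k)\phi_{kd},\phi_{-k\hat x}} .
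\end{aligned}
\end{equation}

\begin{rem}
Step 2 and Lemma \ref{lem:comp} apply equally to two different mollifiers at the same scale, so the limit does not depend on $\rho$. For $m_f,m_q>2$ and large $k$, the solution used in \cite{CHL,LLM} is a Neumann series. It depends continuously on $q$ in a space $H^{-s,p}$ with $0<s<1/2$ and $p<\infty$; see \cite[Theorems 2.1--2.3]{LLM} and their proofs. Since $V_\Lambda\to q$ in that space, the two notions of solution agree.
\end{rem}

\section{Asymptotic analysis of the Born terms}\label{sec:born}

\subsection{Moments of $T_j$}

Here $(Q,b)$, $m$ and $\delta$ are as in Theorem \ref{thm:key}. We need two auxiliary lemmas. The first concerns the deterministic operator $\Sigma=b-\E(QG_kQ)$.

\begin{lem}\label{lem:Sigma}
For $k\ge1$ we have $|\Sigma(\xi,\eta)|\lesssim(k+|\eta|)^{1-\delta}\agl{\xi-\eta}^{-N}$. Consequently,
\begin{equation}\label{eq:Sigma}
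|\Sigma(\xi,\eta)|\big(|g_k(\xi)|+|g_k(\eta)|\big)\lesssim k^{-\delta}\agl{\eta/k}^{-1}\agl{\xi-\eta}^{-N}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:chat},
\[
\Sigma(\xi,\eta)=\widehat\beta(\xi-\eta)+\int\Gamma(\xi-\zeta,\zeta-\eta)\big(g_0(\zeta-\eta)-g_k(\zeta)\big)\db\zeta .
\]
Let $k_\eta=k+|\eta|$. By \eqref{eq:adm} and H\"older's inequality, it suffices to show that $g_0(\cdot-\eta)-g_k$ has $L^{r'}$ norm $O(k_\eta^{1-\delta})$.

For $|\zeta|\ge2k_\eta$, Lemma \ref{lem:g} bounds this difference by $Ck_\eta|\zeta|^{-3}$. Its norm over that region is $O(k_\eta^{3/r'-2})$. For $|\zeta|\le2k_\eta$ we bound the two terms separately. As $r'<3/2$, their norms are $O(k_\eta^{3/r'-2}+k^{2/r'-1})$. Since $3/r'-2\le2/r'-1=1-\delta$, the first claim follows. The second follows from \eqref{eq:w}.
\end{proof}

The second lemma is a power counting estimate. Let $\mathcal T$ be a finite tree with edge set $\calE$. Let $L$ disjoint pairs of vertices $(v_i,v_i')$ be given; we call them \emph{chords}. For $\zeta=(\zeta_1,\dots,\zeta_L)\in(\R^3)^L$, place the charge $\zeta_i$ at $v_i$, the charge $-\zeta_i$ at $v_i'$, and zero at all other vertices. For each edge $e$ choose one of the two components of $\mathcal T\setminus e$, and let $\ell_e(\zeta)$ be its total charge.

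\begin{lem}\label{lem:tree}
Let $\calE_*\subset\calE$ contain every edge whose endpoints form a chord. Let $a_e\in\R^3$ and $z_e=\ell_e(\zeta)+a_e$. Then, uniformly in the $a_e$ and in $k\ge1$,
\[
\int\prod_{i=1}^L\agl{\zeta_i}^{-m}\prod_{e\in\calE}w(z_e)^{-1}\prod_{e\in\calE_*}\agl{z_e/k}^{-1}\dif\zeta\lesssim k^{-|\calE|+(2-\delta)L}.
\]
\end{lem}

\begin{proof}
\textbf{Step 1}: A rank inequality.

Regard the $\ell_e$ as linear forms on $\R^L$ with integer coefficients. For $\calA\subset\calE$ put $\lambda(\calA)=L-\operatorname{rank}\{\ell_e:e\notin\calA\}$. We claim that
\begin{equation}\label{eq:rank}
3\lambda(\calA)\le2|\calA|+|\calA\cap\calE_*| .
\end{equation}
Delete from $\mathcal T$ the edges outside $\calA$, and call the resulting components \emph{clusters}. The complement of a cluster is a disjoint union of branches cut off by edges outside $\calA$. So if $\ell_e(\zeta)=0$ for all $e\notin\calA$, then every cluster has total charge zero. This says that $\zeta$ lies in the cycle space of the multigraph whose vertices are the clusters and whose edges are the chords. Thus $\lambda(\calA)$ is at most the dimension of that cycle space.

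Consider a connected component of this multigraph. Suppose it has $P$ clusters, which together contain $I$ edges of $\calA$. These clusters contain $I+P$ vertices of $\mathcal T$, so the component has at most $(I+P)/2$ chords. Its cycle space therefore has dimension at most $(I-P)/2+1$.
\begin{itemize}
\item If $P\ge2$, the dimension is at most $I/2$.
\item If $P=1$ and $I\ne1$, it is at most $\lfloor(I+1)/2\rfloor\le2I/3$.
\item If $P=I=1$, it is $0$ unless the endpoints of the single edge form a chord. In that case it is $1$, and the edge lies in $\calE_*$.
\end{itemize}
Summing over the components proves \eqref{eq:rank}. Taking $\calA=\emptyset$ shows that the forms $\ell_e$ have rank $L$.

\smallskip\noindent
\textbf{Step 2}: Integration over a sector.

Put $t_e=\agl{z_e/k}$. It suffices to treat the region $t_{e_1}\le\dots\le t_{e_n}$ for a fixed enumeration of $\calE$. Let $\calB$ consist of those $e_i$ for which $\ell_{e_i}$ is not in the span of $\ell_{e_1},\dots,\ell_{e_{i-1}}$. Then $|\calB|=L$, and $|\calB\cap\calA|=\lambda(\calA)$ for each final segment $\calA=\{e_i,\dots,e_n\}$. Set
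\[
n_e=2\cdot\mathbf 1_{e\notin\calB}+\mathbf 1_{e\in\calE_*}-\mathbf 1_{e\in\calB}.
\]
By \eqref{eq:rank}, the sum of the $n_e$ over each final segment is nonnegative. The numbers $\log t_{e_i}$ are nonnegative and nondecreasing, so summation by parts gives $\sum_en_e\log t_e\ge0$. In other words,
\[
\prod_{e\notin\calB}t_e^{-2}\prod_{e\in\calE_*}t_e^{-1}\le\prod_{e\in\calB}t_e^{-1}.
\]
For $e\notin\calB$ we use $w(z_e)^{-1}\lesssim k^{-1}t_e^{-2}$. On the sector, the integrand is then bounded by a constant times
\[
k^{-(|\calE|-L)}\prod_{i=1}^L\agl{\zeta_i}^{-m}\prod_{e\in\calB}w_*(z_e)^{-1}.
\]
The map $\zeta\mapsto(\ell_e(\zeta))_{e\in\calB}$ is given by an invertible integer matrix, so its Jacobian has modulus at least $1$. H\"older's inequality and \eqref{eq:holder} bound the integral by $Ck^{-(|\calE|-L)}k^{(1-\delta)L}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
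\textbf{Step 1}: The expansion.

The kernel of a word is
\[
(W_1G_k\cdots G_kW_n)(\xi,\eta)=\int\prod_{i=1}^nW_i(\xi_{i-1},\xi_i)\prod_{i=1}^{n-1}g_k(\xi_i)\db\xi_i,\qquad\xi_0=\xi,\quad\xi_n=\eta .
\]
We call $y_i=\xi_{i-1}-\xi_i$ the \emph{transfer} at the $i$-th letter, and the factors $g_k(\xi_i)$ \emph{propagators}. A letter $Q$ contributes $\widehat Q(y_i)$. For a fixed pair $(Q,b)$ the functions $\widehat Q$ and $\widehat b$ decay rapidly, so the rearrangements below involve only absolutely convergent integrals.

Expand $\E T_j$ and $\E|T_j|^2$ by Wick's formula \cite[Theorem 1.28]{Jan}. Two adjacent letters $Q$ that are paired with each other give $\E(QG_kQ)$. This has the same weight as a letter $b$ in the same position, and it occurs with the opposite sign. Distinct adjacent pairs are disjoint, so we may combine these two alternatives, independently at each position, into one letter $\Sigma$ of weight $2$.

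Thus $\E T_j$ is a finite signed sum over words of weight $j$ in the letters $Q,\Sigma$, and over pairings of their letters $Q$ in which \emph{no two adjacent letters of a word are paired}. The variance is a similar sum over two such words, the second one conjugated. Only pairings with at least one \emph{cross pair}, joining the two words, occur in it, because the others add up to $|\E T_j|^2$.

In the conjugated word we reverse the sign of all momenta. That word then runs from $-\xi$ to $-\eta$, and every pair of letters with transfers $y,y'$ contributes $\Gamma(y,y')$. The bounds on $g_k$ and $\Sigma$ are unaffected.

Order each pair, so that a cross pair starts in the first word. For a pair with transfers $y,y'$ introduce the \emph{momentum} $\zeta=y$ and the \emph{defect} $y+y'$. The defect of a letter $\Sigma$ is its transfer. This is a unimodular change of variables. Let $\sigma$ be the vector of all defects. By \eqref{eq:adm} and Lemma \ref{lem:Sigma}, the integrand carries a factor $\agl\sigma^{-N}$ and a factor $\agl\zeta^{-m}$ for each pair. By \eqref{eq:w}, shifting the argument of $w$ or of $\agl{\cdot/k}$ by $O(|\sigma|)$ costs only a fixed power of $\agl\sigma$.

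\smallskip\noindent
\textbf{Step 2}: The variance.

Suppose that the two words contain $2L+2$ letters $Q$ and $s$ letters $\Sigma$ in total. Then $L+s=j-1$. The transfers in the two words add up to $\xi-\eta$ and $\eta-\xi$, respectively. Equivalently, the defects add up to zero, and the momenta of the cross pairs add up to $\xi-\eta$ minus a sum of defects.

Hence at each point some cross pair has a momentum $\zeta_0$ with $\agl{\xi-\eta}\lesssim\agl\sigma\agl{\zeta_0}$. We split the domain according to this distinguished pair and use
\[
\agl{\zeta_0}^{-m}\lesssim\agl\sigma^m\agl{\xi-\eta}^{-m}.
\]
The two constraints eliminate $\zeta_0$ and one defect. The remaining momenta $\zeta_1,\dots,\zeta_L$ may then be integrated over all of $(\R^3)^L$.

Form a graph whose vertices are the letters $Q$. Join two of them if they lie in the same word with no other $Q$ between them. Then identify the two letters of the distinguished pair. The result is a tree with $2L$ edges, and the other pairs are $L$ disjoint chords. Let $\calE_*$ be the set of edges along which at least one letter $\Sigma$ occurs. The endpoints of an edge can form a chord only if they lie in the same word, and then they are not adjacent letters. So $\calE_*$ satisfies the hypothesis of Lemma \ref{lem:tree}.

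For each edge $e$ choose the component not containing the distinguished vertex. This component lies at one end of one of the words. Adding up the transfers from that end, we find that every propagator along $e$ has argument
\[
\pm\big(\ell_e(\zeta)+a_e\big)+O(|\sigma|),\qquad a_e\in\{\pm\xi,\pm\eta\}.
\]
Match each letter $\Sigma$ with a neighbouring propagator, in such a way that exactly one propagator remains on each edge and none remains outside the edges. By \eqref{eq:Sigma}, each match gives a factor $k^{-\delta}$, and each edge in $\calE_*$ gains at least one factor $\agl{z_e/k}^{-1}$. The integrand is thus bounded by
\[
C\agl\sigma^{-N}\agl{\xi-\eta}^{-m}k^{-\delta s}
\]
times the integrand of Lemma \ref{lem:tree}. Integration in $\zeta$ gives $k^{-2L+(2-\delta)L}=k^{-\delta L}$, and the integral over the defects converges. Since $L+s=j-1$, this proves \eqref{eq:var}.

\smallskip\noindent
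\textbf{Step 3}: The mean.

Now there is one word, with $2L$ letters $Q$ and $s$ letters $\Sigma$, where $L+s=j/2$. The only constraint is that the defects add up to $\xi-\eta$. Integration over the defects therefore produces the factor $\agl{\xi-\eta}^{-N}$.

If $L\ge1$, the tree is a path with $2L-1$ edges and $L$ chords. The argument of Step 2 gives the factor
\[
k^{-\delta s}\,k^{-(2L-1)+(2-\delta)L}=k^{1-\delta j/2}.
\]
If $L=0$, we apply \eqref{eq:Sigma} to the first $s-1$ letters and the first bound of Lemma \ref{lem:Sigma} to the last one. This gives $k^{-\delta(s-1)}(k+|\eta|)^{1-\delta}\le k^{-\delta j/2}(k+|\eta|)$. Both cases are consistent with \eqref{eq:mean}, and the proof is finished.
\end{proof}

\subsection{Asymptotics of the far-field patterns}

For an m.i.g.r.\ field $h$ and a real, compactly supported $\psi\in H^{1/2}$, put
\begin{equation}\label{eq:Z}
Z_{h,\psi}(p)=\int_{|\eta|\le|p|/2}\widehat\psi(\eta)\,\widehat{h^\circ}(p-\eta)\db\eta .
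\end{equation}
Almost surely, the Lipschitz constant of this function on $\{1\le|p|\le K\}$ grows at most polynomially in $K$.

\begin{thm}\label{thm:asym}
Let $0<\delta<\frac23\min\{1,m_q\}$. Almost surely, for every $\epsilon>0$ and uniformly in $\hat x\in\Sp$ as $k\to\infty$,
\begin{align}
4\pi u^\infty(\hat x,k)&=\widehat f(k\hat x)+O_\omega\big(k^{\epsilon-(m_f+\delta)/2}+k^{\epsilon-(m_q+4)/2}\big),\label{eq:asf}\\
4\pi\big(u^\infty(\hat x,k,-\hat x)-u^\infty(\hat x,k)\big)&=-\widehat q(2k\hat x)+O_\omega\big(k^{\epsilon-(m_q+\delta)/2}\big).\label{eq:asq}
\end{align}
If $\overline{D_f}\cap\overline{D_q}=\emptyset$, the last error term in \eqref{eq:asf} can be omitted. If $m_f\ge m_q+4$, then
\begin{equation}\label{eq:asZ}
4\pi u^\infty(\hat x,k)=\widehat f(k\hat x)+k^{-2}Z_{q,f}(k\hat x)+O_\omega\big(k^{\epsilon-(m_q+4+\delta)/2}\big).
\end{equation}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:wp} with $M=m_f+m_q+6$. Let $K$ be dyadic, $K\le k\le2K$, $\Lambda=K^A$ and $p=k\hat x$. Insert \eqref{eq:exp} into \eqref{eq:far} and use $G_k\phi_{-p}=\chi\pw_{-p}$ on $B$. Up to errors $O_\omega(k^{2-M})$, the left-hand sides of \eqref{eq:asf} and \eqref{eq:asq} are
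\[
\widehat f(p)+\sum_{j=1}^JF_j(p)\qquad\text{and}\qquad-\sum_{j=1}^JT_j(p,-p),
\]
where $T_j$ belongs to the pair $(q_\Lambda,b_\Lambda)$ and
\[
F_j(p)=\agl{S_{j,\Lambda}(k)f,\phi_{-p}}=-\int T_j(p,\eta)\,g_k(\eta)\,\widehat f(\eta)\db\eta .
\]
All these terms are Gaussian polynomials of bounded degree. As in Step 1 of the proof of Theorem \ref{thm:wp}, they are Lipschitz in $p$ with constants $O_\omega(K^C)$. By Lemma \ref{lem:net}, it suffices to estimate second moments at a fixed $p$.

For $j\ge2$, Theorem \ref{thm:key} gives $\E|T_j(p,-p)|^2\lesssim k^{-m_q-\delta}$. Also $T_1(p,-p)=\widehat\rho(2p/\Lambda)\widehat{q^\circ}(2p)$ and $\Lambda\ge K^2$, so $\E|T_1(p,-p)-\widehat q(2p)|^2\lesssim k^{-m_q-2}$. This proves \eqref{eq:asq}.

By independence and \eqref{eq:schur},
\begin{equation}\label{eq:Fj}
\E|F_j(p)|^2\lesssim\int\agl\eta^{-m_f}|g_k(\eta)|^2\,\E|T_j(p,\eta)|^2\dif\eta .
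\end{equation}
On $|\eta|\ge k/2$ we use $w^{-2}\lesssim k^{-1}w_*^{-1}$, Theorem \ref{thm:key} and \eqref{eq:holder}. This part of the integral is at most a constant times
\begin{equation}\label{eq:high}
k^{-m_f}\int\Big(k^{-1}w_*(\eta)^{-1}\agl{p-\eta}^{-m_q}+k^{-\delta}\agl{p-\eta}^{-N}\Big)\dif\eta\lesssim k^{-m_f-\delta}.
\end{equation}
On $|\eta|\le k/2$ we have $|g_k(\eta)|\lesssim k^{-2}$ and $|p-\eta|\ge k/2$. This part is at most a constant times
\[
k^{-4-m_q-\delta(j-1)}\int_{|\eta|\le k}\agl\eta^{-m_f}\dif\eta\lesssim k^{-4-m_q-\delta(j-1)}\big(1+k^{4-m_f}\big).
\]
Since $m_q>\delta$, we conclude that
\begin{equation}\label{eq:Fj2}
\E|F_j(p)|^2\lesssim k^{-m_f-\delta}+k^{-m_q-4-\delta(j-1)},\qquad j\ge1,
\end{equation}
which proves \eqref{eq:asf}.

Suppose that $\overline{D_f}\cap\overline{D_q}=\emptyset$. In $F_j(p)=-\agl{T_jG_kf,\pw_{-p}}$, only the values of $G_kf$ within distance $1/\Lambda$ of $\overline{D_q}$ matter. For large $K$ we may therefore replace $\vartheta$, in the operator acting on $f$, by a fixed function in $C_c^\infty((0,\infty))$. By Lemma \ref{lem:g}, the region $|\eta|\le k/2$ then contributes $O(k^{-N})$ to \eqref{eq:Fj}, and only \eqref{eq:high} remains.

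Finally let $m_f\ge m_q+4$. By \eqref{eq:Fj2}, the terms with $j\ge2$ belong to the error in \eqref{eq:asZ}. For $j=1$,
\[
F_1(p)-k^{-2}Z_{q,f}(p)=-\int\Big[\widehat\rho\Big(\frac{p-\eta}\Lambda\Big)g_k(\eta)+k^{-2}\mathbf 1_{|\eta|\le k/2}\Big]\widehat{q^\circ}(p-\eta)\,\widehat f(\eta)\db\eta .
\]
By Lemma \ref{lem:g} and $\Lambda\ge K^2$, the bracket is $O(k^{-3}\agl\eta)$ for $|\eta|\le k/2$. Elsewhere it is $O(w^{-1})$. By \eqref{eq:schur}, \eqref{eq:high} and $m_f>4$, the second moment is at most a constant times
\[
k^{-6-m_q}\int_{|\eta|\le k}\agl\eta^{2-m_f}\dif\eta+k^{-m_f-\delta}\lesssim k^{-m_q-4-\delta}.
\]
This proves \eqref{eq:asZ}.
\end{proof}

\section{Recovery of the source}\label{sec:source}

It remains to average the leading terms. The next lemma is a quantitative and uniform version of the ergodicity argument in \cite{LPS,CHL}.

\begin{lem}\label{lem:erg}
Let $h$ be $f$ or $q$, with rough order $-m$ and rough strength $\mu$. Let $\psi\in H^{1/2}$ be real, deterministic and compactly supported, and put $Z=Z_{h,\psi}$. For $2\le K\le|p|,|p'|\le3K$,
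\begin{equation}\label{eq:covZ}
\big|\E\big(\overline{Z(p)}Z(p')\big)\big|\lesssim K^{-m}\agl{p-p'}^{-1/2}.
\end{equation}
Almost surely, for every $\epsilon>0$, we have $|Z(p)|\lso|p|^{\epsilon-m/2}$ for $|p|\ge2$, and
\begin{equation}\label{eq:erg}
\frac1K\int_K^{2K}k^m\,\overline{Z(k\hat x)}\,Z((k+\tau)\hat x)\dif k=\widehat{\mu\psi^2}(\tau\hat x)+O_\omega(K^{\epsilon-1/2}),
\end{equation}
uniformly for $\hat x\in\Sp$ and bounded $\tau\ge0$. The two almost sure statements also hold for $Z=\widehat h$, with $\widehat\mu$ on the right of \eqref{eq:erg}.
\end{lem}

\begin{proof}
Put $y=p'-p$. By \eqref{eq:cov}, the left-hand side of \eqref{eq:covZ} is at most
\[
CK^{-m}\iint|\widehat\psi(\eta)|\,|\widehat\psi(\eta')|\,\agl{y-\eta'+\eta}^{-N}\dif\eta\dif\eta' .
\]
Since $\agl y\lesssim\agl\eta\agl{\eta'}\agl{y-\eta'+\eta}$, Young's inequality gives \eqref{eq:covZ}, with a constant proportional to $\|\psi\|_{H^{1/2}}^2$. Lemma \ref{lem:net} then gives the pointwise bound.

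To compute the mean, apply \eqref{eq:cov2} with $a=p-\eta$ and $a'=p'-\eta'$. For $|\eta|\le|p|/2$,
\[
|p-\eta|^{-m}=|p|^{-m}\big(1+O(K^{-1/2}\agl\eta^{1/2})\big).
\]
Since $\mathbf 1_{|\eta|>|p|/2}\lesssim K^{-1/2}\agl\eta^{1/2}$, and likewise for $\eta'$, the cutoffs in \eqref{eq:Z} can be removed with an error of the same size. By Young's inequality again,
\begin{align*}
|p|^m\,\E\big(\overline{Z(p)}Z(p')\big)&=\iint\widehat\psi(-\eta)\widehat\psi(\eta')\widehat\mu(y-\eta'+\eta)\db\eta\db\eta'+O(K^{-1/2})\\
&=\widehat{\mu\psi^2}(y)+O(K^{-1/2}).
\end{align*}
So the left-hand side of \eqref{eq:erg} has mean $\widehat{\mu\psi^2}(\tau\hat x)+O(K^{-1/2})$.

We have $\overline{Z(p)}=Z(-p)$. By Wick's formula and \eqref{eq:covZ}, the variance is at most a constant times
\[
K^{-2}\int_K^{2K}\!\!\int_K^{2K}\big(\agl{k-k'}^{-1}+K^{-1}\big)\dif k\dif k'\lesssim K^{-1}\log K .
\]
The average is a Gaussian polynomial of degree two, and it is Lipschitz in $(K,\tau,\hat x)$ with a polynomially bounded constant. Lemma \ref{lem:net}, applied on the ranges $\Lambda\le K\le2\Lambda$, proves \eqref{eq:erg}.

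For the last assertion take $\psi=\chi$. Then $\mu\chi^2=\mu$ and $h^\circ=\chi h^\circ$. As $\widehat\chi$ and $\widehat{\E h}$ decay rapidly, $\widehat h(p)-Z_{h,\chi}(p)=O_\omega(|p|^{-N})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:source}]
Choose $\delta$ with $2\nu<\delta<\frac23\min\{1,m_q\}$. Under either set of hypotheses, Theorem \ref{thm:asym} provides $\nu'>\nu$ such that
\[
4\pi u^\infty(\hat x,k)=\widehat f(k\hat x)+O_\omega(k^{-m_f/2-\nu'}).
\]
By Lemma \ref{lem:erg}, $|\widehat f(k\hat x)|\lso k^{\epsilon-m_f/2}$. Taking $\epsilon<\nu'-\nu$, we see that the left-hand side of \eqref{eq:recf} equals
\[
\frac1K\int_K^{2K}k^{m_f}\,\overline{\widehat f(k\hat x)}\,\widehat f((k+\tau)\hat x)\dif k+O_\omega(K^{-\nu}).
\]
Since $\nu<1/2$, Lemma \ref{lem:erg} gives \eqref{eq:recf}. The points $\tau\hat x$ cover $\R^3$, so $\mu_f$ is determined.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
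Here $m_f>4$, so $f\in H^{1/2}$ a.s. By independence and Fubini's theorem, we may fix $f$ and apply Lemma \ref{lem:erg} to $Z=Z_{q,f}$. We may also assume that $f$ satisfies the almost sure conclusions of that lemma.

Insert \eqref{eq:asZ} into the average in \eqref{eq:sharp}. By the pointwise bounds on $\widehat f$ and $Z$, the error term contributes $o(1)$, and $(k+\tau)^{-2}$ may be replaced by $k^{-2}$. The term quadratic in $Z$ tends to $\widehat{\mu_qf^2}(\tau\hat x)$ by \eqref{eq:erg}. The term quadratic in $\widehat f$ tends to $\widehat\mu_f(\tau\hat x)$ if $m_f=m_q+4$, and to zero otherwise.

One of the two mixed terms is
\[
\frac1K\int_K^{2K}k^{m_q+2}\,\overline{\widehat f(k\hat x)}\,Z((k+\tau)\hat x)\dif k .
\]
For fixed $f$ this is a centred Gaussian variable. By \eqref{eq:covZ} and $|\widehat f(k\hat x)|\le C_fk^{\epsilon-(m_q+4)/2}$, its variance is at most
\[
C_fK^{2\epsilon-2}\int_K^{2K}\!\!\int_K^{2K}\agl{k-k'}^{-1/2}\dif k\dif k'\le C_fK^{2\epsilon-1/2}.
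\]
By Lemma \ref{lem:net} it tends to zero a.s., uniformly in $\hat x$ and bounded $\tau$. The other mixed term is treated in the same way. This proves \eqref{eq:sharp}.

Suppose that $\mu_f\mu_q\not\equiv0$, and take $0\ne\varphi\in C_c^\infty(\{\mu_f\mu_q>0\})$. As $|p|\to\infty$, the variance of $\agl{f,\varphi\pw_p}$ is $|p|^{-m_f}(\int\mu_f|\varphi|^2+o(1))$. It is therefore positive for some $p$, and then $\agl{f,\varphi\pw_p}\ne0$ a.s. Hence $\int\mu_qf^2>0$ a.s. By \eqref{eq:sharp}, the left-hand side of \eqref{eq:recf} with $\tau=0$ tends to $\widehat\mu_f(0)+\int\mu_qf^2$ if $m_f=m_q+4$, and to $+\infty$ if $m_f>m_q+4$.
\end{proof}

\section{Recovery of the potential}\label{sec:pot}

\begin{proof}[Proof of Theorem \ref{thm:pot}]
Choose $\delta$ with $2\nu<\delta<\frac23\min\{1,m_q\}$. For $U(\hat x,k)=u^\infty(\hat x,k,-\hat x)-u^\infty(\hat x,k)$, formula \eqref{eq:asq} provides $\nu'>\nu$ such that
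\begin{equation}\label{eq:U}
4\pi U(\hat x,k)=-\widehat q(2k\hat x)+O_\omega(k^{-m_q/2-\nu'}).
\end{equation}
By \eqref{eq:asf} and Lemma \ref{lem:erg}, the passive data satisfy
\[
|u^\infty(\hat x,k)|\lso k^{\epsilon-m_f/2}+k^{\epsilon-(m_q+4)/2}.
\]
So if $\nu<(m_f-m_q)/2$, then \eqref{eq:U} also holds for $U(\hat x,k)=u^\infty(\hat x,k,-\hat x)$, possibly with a smaller $\nu'>\nu$.

In both cases we insert \eqref{eq:U} into \eqref{eq:recq}, use $|\widehat q(2k\hat x)|\lso k^{\epsilon-m_q/2}$, and substitute $k'=2k$. The left-hand side of \eqref{eq:recq} becomes
\[
\frac1{2K}\int_{2K}^{4K}(k')^{m_q}\,\overline{\widehat q(k'\hat x)}\,\widehat q((k'+\tau)\hat x)\dif k'+O_\omega(K^{-\nu}).
\]
By Lemma \ref{lem:erg}, this equals $\widehat\mu_q(\tau\hat x)+O_\omega(K^{-\nu})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} R. Allez and K. Chouk, \emph{The continuous Anderson Hamiltonian in dimension two}, arXiv:1511.02718.

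\bibitem{CHL} P. Caro, T. Helin and M. Lassas, \emph{Inverse scattering for a random potential}, Anal. Appl. 17 (2019), 513--567.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 3rd ed., Springer, 2013.

\bibitem{DS} Y. Deng and H. Shen, \emph{The four-dimensional Anderson model: a case study for critical SPDEs}, arXiv:2607.10105.

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, Amer. Math. Soc., 2019.

\bibitem{EY} L. Erd\H{o}s and H.-T. Yau, \emph{Linear Boltzmann equation as the weak coupling limit of a random Schr\"odinger equation}, Comm. Pure Appl. Math. 53 (2000), 667--735.

\bibitem{FMM} L. Ferdinand, S. Mackowiak and A. Minguella, \emph{Stochastic PDE construction of some non-local or non-translation-invariant Anderson operators in the full subcritical regime}, arXiv:2610.05391.

\bibitem{GR} S. Gabriel and T. Rosati, \emph{Fluctuations in the weakly coupled 4D Anderson Hamiltonian}, arXiv:2602.22509.

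\bibitem{Hepp} K. Hepp, \emph{Proof of the Bogoliubov--Parasiuk theorem on renormalization}, Comm. Math. Phys. 2 (1966), 301--326.

\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{Lab} C. Labb\'e, \emph{The continuous Anderson Hamiltonian in $d\le3$}, J. Funct. Anal. 277 (2019), 3187--3235.

\bibitem{LPS} M. Lassas, L. P\"aiv\"arinta and E. Saksman, \emph{Inverse scattering problem for a two dimensional random potential}, Comm. Math. Phys. 279 (2008), 669--703.

\bibitem{LLWY} J. Li, P. Li, X. Wang and G. Yang, \emph{Inverse random potential scattering for the polyharmonic wave equation using far-field patterns}, arXiv:2407.15681.

\bibitem{LLM19} J. Li, H. Liu and S. Ma, \emph{Determining a random Schr\"odinger equation with unknown source and potential}, SIAM J. Math. Anal. 51 (2019), 3465--3491.

\bibitem{LLM} J. Li, H. Liu and S. Ma, \emph{Determining a random Schr\"odinger operator: both potential and source are random}, Comm. Math. Phys. 381 (2021), 527--556; arXiv:1906.01240.

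\bibitem{LL} P. Li and Z. Li, \emph{An inverse random source problem for the fractional Helmholtz equation}, arXiv:2602.19559.

\bibitem{LM} H. Liu and S. Ma, \emph{Inverse problem for a random Schr\"odinger equation with unknown source and potential}, Math. Z. 304 (2023), Paper No. 28.

\bibitem{Ma} S. Ma, \emph{On recent progress of single-realization recoveries of random Schr\"odinger systems}, arXiv:2005.10670.

\bibitem{MZ} T. Matsuda and W. van Zuijlen, \emph{Anderson Hamiltonians with singular potentials}, arXiv:2211.01199.

\bibitem{Vai} G. Vainikko, \emph{Fast solvers of the Lippmann--Schwinger equation}, in: Direct and Inverse Problems of Mathematical Physics, Kluwer, 2000, 423--440.

\bibitem{WXZ} T. Wang, X. Xu and Y. Zhao, \emph{Stability for the inverse random potential scattering problem}, arXiv:2512.21814.

\bibitem{Wei} S. Weinberg, \emph{High-energy behavior in quantum field theory}, Phys. Rev. 118 (1960), 838--849.

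\end{thebibliography}

\end{document}
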